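\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Critical Exponent of Binary Matroids With No $M(K_t)$-Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a loopless binary matroid with no $M(K_t)$-minor has
critical exponent $O(t^2)$. Previous bounds were at least exponential
in $t$. The proof gives a decomposition: if the matroid is simple, then
it is the union of $O(t)$ sets, in each of which every non-empty
restriction has a cocircuit of size $2^{O(t)}$. Moreover, a single such
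set can be chosen to contain a proportion of the elements that is
bounded below independently of $t$.
\end{abstract}

\maketitle

\section{Introduction}

The critical problem of Crapo and Rota~\cite{CR} places vertex colorings
and nowhere-zero flows in a common setting. Suppose that the loopless
matroid $M$ is represented by vectors in a vector space $V$ over $\GF(2)$.
Its \emph{critical exponent}, $c(M)$, is the least $k$ such that some
linear map from $V$ to $\GF(2)^k$ is non-zero on every element. The cycle
matroid of a graph has critical exponent at most $k$ exactly when the graph
is $2^k$-colorable, and the bond matroid does so exactly when the graph has
a nowhere-zero $2^k$-flow. Hadwiger's problem therefore has a counterpart
for binary matroids: how large can $c(M)$ be if $M$ has no $M(K_t)$-minor?
The projective geometry $\PG(t-3,2)$ shows that it can be $t-2$. We give
the first polynomial upper bound.

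\begin{thm}\label{main}
There is an absolute constant $C$ such that every loopless binary matroid
with no $M(K_t)$-minor has critical exponent at most $Ct^2$.
\end{thm}

A graph with an excluded minor can be colored by repeatedly removing a
vertex of small degree. The analogous notion for matroids is as follows
(compare~\cite{BDGS}). A set $X$ of non-loop elements is
\emph{$D$-degenerate} if every non-empty restriction of $M|X$ has a
cocircuit with at most $D$ elements. Oxley~\cite{Oxl78} showed that in this
case $c(M|X)\le\lceil\log_2(D+1)\rceil$. However, excluding a clique does
not force a small cocircuit. The bond matroid of a $3$-connected cubic graph
of large girth is simple and has no $M(K_5)$-minor, yet all its cocircuits
are large. Our structural result shows that a few degenerate sets
nevertheless suffice.

\begin{thm}\label{structure}
There are absolute constants $\alpha>0$ and $C$ such that, if $M$ is a
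simple binary matroid with no $M(K_t)$-minor, then:
\begin{enumerate}[(i)]
\item some $2^{Ct}$-degenerate set contains at least $\alpha|E(M)|$
elements; and,
\item $E(M)$ is the union of at most $Ct$ sets, each of which is
$2^{Ct}$-degenerate.
\end{enumerate}
\end{thm}

Theorem~\ref{main} follows at once from (ii). Statement (i) is best possible
apart from the constants. The bond matroids above show that $\alpha<1$.
A $D$-degenerate subset of $\PG(t-3,2)$ has at most $D(t-2)$ elements, so
the degeneracy must be exponential in $t$.

Most earlier work concerns the Kuratowski graphs. Walton and Welsh~\cite{WW}
conjectured that loopless binary matroids with no $M(K_5)$-minor have
critical exponent at most three, a statement that contains Jaeger's $8$-flow
theorem~\cite{Jae}. Kung~\cite{Kun} proved the bound eight. Mayhew, Royle,
and Whittle~\cite{MRW10} determined the internally $4$-connected binary
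matroids with no $M(K_{3,3})$-minor, and deduced the sharp bound four for
that class~\cite{MRW17}.

For general $t$, the known bounds come from density. If every simple minor
$N$ of $M$ has at most $d\,r(N)$ elements, then the simplification of $M$ is
a union of $d$ independent sets, so $c(M)\le d$. Geelen and
Whittle~\cite{GW} proved that excluding $M(K_t)$ bounds $d$.
Geelen~\cite{Gee} obtained $d\le 2^{2^{3t}}$, and Nelson, Norin, and Rivera
Omana~\cite{NNR} obtained $d\le 2^{t^4/2}$. Projective geometries show that
no density bound can be better than exponential. We prove, under the same
hypothesis on minors, that $c(M)=O(\log^2 d)$. The structure theory for
matroid minors announced by Geelen, Gerards, and Whittle is not used.

We expect the correct bound in Theorem~\ref{main} to be $t-2$, and we have
not been able to prove a linear bound. Our last result comes within a
logarithmic factor of one, unless the rank is doubly exponential in
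$t\log t$.

\begin{thm}\label{moderate}
There is an absolute constant $C$ such that, for $t\ge3$, every loopless
binary matroid with rank $r\ge2$ and no $M(K_t)$-minor has critical exponent
at most $Ct\log t+\log_2\log_2 r$.
\end{thm}

Section~\ref{prelim} collects the tools we need. Among them is a form of
Haussler's packing lemma~\cite{Hau}, which says that a set of vectors
noticeably larger than its rank contains a short circuit. Davies, Hatzel,
Knauer, McCarty, and Ueckerdt~\cite{DHKMU} were the first to apply that lemma
to minor-closed classes of matroids.

In Section~\ref{triangles} we show that if there is no large degenerate set,
then we can contract elements so that most of the matroid is partitioned
into triangles.

Section~\ref{sampling} is the center of the proof. If there is no large
degenerate set, then a random collection of points and triangles stays
nearly independent until it almost fills the space. A triangle offers three
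vectors at the cost of two dimensions. A counting argument exploits this
to show that a random set of vectors, noticeably larger than its rank, cannot
contain many disjoint short circuits. This contradicts the packing lemma.
The argument needs every non-zero vector in the span of a triangle to be an
element, and so it is specific to binary matroids.

In Section~\ref{proof} we deduce Theorems~\ref{main} and~\ref{structure}.
Repeated use of Theorem~\ref{structure}(i) leaves a small remainder, and
the difficulty is to absorb it using a number of sets that does not grow
with the rank. Theorem~\ref{moderate} is proved in Section~\ref{last}.

\section{Preliminaries}\label{prelim}

We refer to~\cite{Oxl} for matroid terminology. Constants implied by $O(\,)$
are absolute, and $\log$ is the natural logarithm.

\subsection{Configurations and degeneracy}

Fix a minor-closed class $\mathcal M$ of binary matroids and an integer
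$d\ge16$ such that every simple $N\in\mathcal M$ has at most $d\,r(N)$
elements. A \emph{configuration} is a finite family $E$ of vectors over
$\GF(2)$, with repetitions allowed, whose matroid has its simplification in
$\mathcal M$. Thus a configuration of rank $k$ contains at most $dk$ distinct
non-zero vectors. We write $\spn{X}$ for the span of $X$, and $E\cap W$ for
the set of elements whose vectors lie in $W$. If the subspace $W$ is spanned
by elements of $E$, then any subset of $E$, taken modulo $W$, is again a
configuration. A \emph{triangle} consists of three non-zero vectors with
sum zero. We say that $E$ is \emph{$\Delta$-sparse} if
$|E\cap W|\le\Delta\dim W$ for every subspace $W$. A simple configuration is
$d$-sparse.

A set $X$ of non-zero vectors is $D$-degenerate if and only if there is a
chain of subspaces $0=V_0\subseteq\dots\subseteq V_m$, with $X\subseteq V_m$,
in which each \emph{layer} $X\cap(V_j-V_{j-1})$ has at most $D$ elements.
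To construct the chain we repeatedly remove small cocircuits. Conversely, the
last non-empty layer of a subset of $X$ contains a cocircuit of that subset.
We may always refine the chain so that it has one-dimensional steps. Given
such a chain and a subspace $U$, an element of the $j$th layer is
\emph{broken by $U$} if $V_j\subseteq V_{j-1}+U$.

\begin{prop}\label{basic}
Let $X$ be $D$-degenerate, with a fixed chain having one-dimensional steps.
\begin{enumerate}[(i)]
\item The critical exponent of $X$ is at most $\lceil\log_2(D+1)\rceil$.
\item If $X\subseteq W$, and $X'$ is $D$-degenerate modulo the subspace $W$,
then $X\cup X'$ is $D$-degenerate.
\item A subspace $U$ breaks at most $D\dim U$ elements of $X$, and the
unbroken elements form a $D$-degenerate set modulo $U$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), construct a linear map to $\GF(2)^k$ one step at a time. Each
element of the current layer forbids one value for the new basis vector, so
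$2^k>D$ suffices. For (ii), concatenate the chains. For (iii), at most
$\dim U$ steps collapse in the chain $(V_j+U)$, and this chain serves for the
unbroken elements.
\end{proof}

\subsection{Density}

We need to take $d=2^{O(t)}$, which is smaller than the bound in~\cite{NNR}.
The following short proof adapts Mader's argument for graphs~\cite{Mad}.
We have not tried to optimize the base.

\begin{lem}\label{density}
A simple binary matroid $M$ with no $M(K_t)$-minor has at most
$10\cdot20^t\,r(M)$ elements.
\end{lem}

\begin{proof}
Put $b=10\cdot20^t$, and let $M$ be a minor-minimal counterexample.
Contracting an element that lies in $k$ triangles and then simplifying removes
exactly $k+1$ elements. Hence every element of $M$ lies in at least $b$
triangles. Among the non-empty simple minors of $M$, choose $N$ to maximize
the ratio $\beta$ of the number of triangles to the number of elements. Then
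$\beta\ge b/3$. Some element $e$ of $N$ lies in $k\le3\beta$ triangles. Let
$N'$ be the simplification of $N/e$. By the choice of $N$, it has at least
$\beta(k+1)$ fewer triangles than $N$.

Let $U$ be the set of the $k$ vectors of $N'$ that have two preimages in
$N$. Form a graph on $U$ by joining $u$ and $v$ when $u+v$ is a vector of
$N'$. Each triangle of $N$ that avoids $e$ maps onto a triangle of $N'$. A
triangle of $N'$ has at most four preimages, and if it has more than one, then
two of its vectors lie in $U$. Therefore the graph has at least
$(\beta(k+1)-k)/3$ edges. So $k>0$, and the average degree is at least
$2(\beta-1)/3\ge3\beta/5$. This is at least $k/5$ and at least $b/5$. In
particular $k\ge2\cdot20^t$.

Choose $u_1,\dots,u_t$ uniformly and independently from $U$. By convexity,
their expected number of common neighbors is at least $k5^{-t}\ge2\cdot4^t$.
They are linearly dependent with probability less than $2^t/k$. Hence some
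linearly independent choice has more than $4^t$ common neighbors. Among these
we can choose $v_1,\dots,v_t$ so that all $2t$ vectors are independent. The
vectors $u_i+v_j$ belong to $N'$ and represent $M(K_{t,t})$, which has an
$M(K_t)$-minor. This is a contradiction.
\end{proof}

\subsection{Short circuits}

A set of $0/1$ vectors \emph{shatters} a set $I$ of coordinates if it has
$2^{|I|}$ distinct restrictions to $I$.

\begin{prop}[Haussler, Littlestone, and Warmuth~\cite{HLW}]\label{hlw}
If a set $U$ of $0/1$ vectors shatters no set of more than $k$ coordinates,
then at most $k|U|$ pairs from $U$ differ in exactly one coordinate.
\end{prop}

From now on $\ell=2000d^2$. Apart from its explicit constant, the next lemma
is the consequence of Haussler's lemma used in~\cite{DHKMU}. We follow
Chazelle's proof of Haussler's lemma (see~\cite{Mat}).

\begin{lem}\label{short}
Let $\rho\ge400d$. A configuration with rank at most $\rho$ and nullity at
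least $\rho/50$ has a circuit with at most $\ell$ elements.
\end{lem}

\begin{proof}
Suppose not. Then the configuration is simple. Let $B$ be a basis, and regard
the $n\ge\rho/50$ elements outside $B$ as $0/1$ vectors indexed by $B$. Any
two of them differ in at least $\ell-1$ coordinates. Restricting to
$I\subseteq B$ amounts to contracting $B-I$, so there are at most $d|I|+1$
distinct restrictions to $I$. In particular, no set of more than $d$
coordinates is shattered.

Put $k=\lfloor n/(4d)\rfloor$, so that $n/(8d)\le k\le|B|$. Choose a random
$k$-subset $I$ of $B$ and a random $b\in I$. Partition the $n$ vectors into
classes according to their restrictions to $I-b$. There are at most $n/2$
classes. The coordinate $b$ splits each class into two parts, one of which
may be empty. Let $f(I,b)$ be the sum over the classes of the size of the
smaller part.

Condition on $I-b$. In a class of size $m$, the expected number of pairs
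separated by $b$ is at least $\binom m2(\ell-1)/\rho$. So the smaller part has
expected size at least $(m-1)(\ell-1)/(2\rho)$. Summing gives
$\Ex f\ge n(\ell-1)/(4\rho)$.

Now fix $I$, and let $U_j$ be the set of restrictions to $I$ that occur at
least $j$ times. Then $\sum_{b\in I}f(I,b)$ is the sum over $j\ge1$ of the
number of pairs in $U_j$ that differ in one coordinate. By
Proposition~\ref{hlw} this is at most $d\sum_j|U_j|=dn$. Hence
$\Ex f\le dn/k\le8d^2$. Comparing the two bounds gives $\ell-1\le1600d^2$, a
contradiction.
\end{proof}

\subsection{Monotone events}

The last tool is a version of an isoperimetric inequality of
Talagrand~\cite{Tal}, proved by his inductive method.

\begin{lem}\label{tal}
Let $Y$ be a random subset of a finite set, containing each $i$ independently
with probability $p_i\le1/2$. Let $\mathcal A$ be a family closed under taking
subsets, and put $\mu=\Prb(Y\in\mathcal A)$. For $Y\in\mathcal A$, let $h(Y)$
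be the sum of those $p_i$ for which $Y\cup\{i\}\notin\mathcal A$. Otherwise
let $h(Y)=0$. Then $\mu(1-\mu)\le\Ex\sqrt{h}$.
\end{lem}

\begin{proof}
We use induction on the size of the set, the empty case being trivial. Fix an
element, with probability $p$. Let $\mathcal A_0\supseteq\mathcal A_1$ be the
families obtained by conditioning on its absence and presence. Define
$h_0,h_1,\mu_0,\mu_1$ accordingly, and put $\phi_j=\mu_j(1-\mu_j)$ and
$a=\mu_0-\mu_1$. If the element is present then $h=h_1$, and otherwise
$h=h_0+p\mathbf 1_{\mathcal A_0-\mathcal A_1}$. By convexity of the Euclidean
norm and induction,
\[
\Ex\sqrt{h_0+p\mathbf 1_{\mathcal A_0-\mathcal A_1}}
\ge\sqrt{\phi_0^2+pa^2}\ge\phi_0+pa^2,
\]
where the last step uses $\phi_0\le1/4$ and $p\le1/2$. Therefore
$\Ex\sqrt h\ge p\phi_1+(1-p)(\phi_0+pa^2)=\mu(1-\mu)$.
\end{proof}

\section{From sparse configurations to triangles}\label{triangles}

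In this section we raise the density of a configuration evenly, and collect
triangles as they appear.

\begin{lem}\label{densify}
Let $E$ be a $\Delta$-sparse configuration with $n$ elements, where
$\Delta\ge1$, and put $\lambda=100d\Delta$. Then either:
\begin{enumerate}[(i)]
\item $E$ has a $\lambda$-degenerate subset with at least $n/100$ elements;
or,
\item there are a subspace $F$, spanned by elements of $E$, and a set
$E'\subseteq E$ with $|E'|\ge0.9n$, such that modulo $F$ the set $E'$ is
$2\lambda$-sparse, has rank at most $n/\lambda$, and can be partitioned into
triangles.
\end{enumerate}
\end{lem}

\begin{proof}
We maintain subspaces $F\subseteq Z$, both spanned by elements. The elements
outside $Z$ are \emph{live}, and each element of $Z$ is either \emph{dead} or
\emph{frozen}. We also maintain a collection of disjoint triples. An element
is \emph{free} if it is not dead and is in no triple. The following statements
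will hold at the start of each round.
\begin{enumerate}[(a)]
\item The live elements are $\lambda$-sparse modulo $Z$.
\item The frozen elements are $2\lambda$-sparse modulo $F$, and there are at
least $\lambda\dim(Z/F)$ of them.
\item Two free elements that are equal modulo $F$ are equal as vectors.
\end{enumerate}
Initially $F=Z=0$ and there are no triples. While a live element remains, we
perform a round consisting of three steps.

First, as long as three free elements form a triangle modulo $F$, we make them
into a new triple.

Second, we choose a live element $x$, taking it to be free if possible. The
live elements in $Z+\spn{x}$ become dead, and we add $x$ to both $F$ and $Z$.
By (a), at most $\lambda$ elements die, and the remaining live elements are
$2\lambda$-sparse modulo the new $Z$. Since $x$ was outside $Z$, the old and
new spaces $Z/F$ are naturally isomorphic, so (b) is preserved. Suppose that
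two free elements $u$ and $v$ become equal modulo $F$ in this step. Then
$\{u,v,x\}$ was a triangle modulo the old $F$. By the first step $x$ was not
free, so no live element was free, and hence $u$ and $v$ were frozen. But then
$x$ was in the old $Z$, a contradiction. Thus (c) is preserved.

Third, we choose a subspace $W\supseteq Z$ to maximize the number of live
elements in $W$ minus $\lambda\dim(W/Z)$. It is spanned by $Z$ and the live
elements it contains. We freeze those elements and replace $Z$ with $W$. The
choice of $W$ restores (a), and shows that at least $\lambda\dim(W/Z)$
elements were frozen. The newly frozen elements are $2\lambda$-sparse modulo
the old $Z$, which contains the previously frozen elements. Therefore (b)
still holds.

When the process stops, the dead elements are $\lambda$-degenerate, as is
shown by the chain of successive values of $Z$. We may assume that there are
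fewer than $n/100$ of them. All other elements are frozen, and
$\dim(Z/F)\le n/\lambda$ by (b). No vector occurs more than $\Delta$ times in
$E$, so (c) implies that at most $\Delta dn/\lambda=n/100$ elements are free.
Let $E'$ be the union of the triples with no dead element. Then
$|E'|\ge n-n/100-3n/100$. Each of these triples is still a triangle modulo
$F$, since its elements are non-zero by (b). Thus (ii) holds.
\end{proof}

\section{A sampling lemma}\label{sampling}

This section is devoted to the following result.

\begin{lem}\label{key}
There is an absolute constant $\eta>0$ with the following property. Let
$\lambda\ge200$, and let $E$ be a $2\lambda$-sparse configuration of rank
$\rho$ that is partitioned into triangles and satisfies
$|E|\ge0.9\lambda\rho$. Then $E$ has a $D$-degenerate subset with at least
$\eta|E|$ elements, where $D=16d\ell\lambda/\eta$.
\end{lem}

Put $\eps=1/300$. We shall choose positive constants $\delta$, $\kappa$, and
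$\eta$, in that order, each sufficiently small in terms of its predecessors.
The constants implied by $O(\,)$ do not depend on these three. We work in
$V=\spn{E}$, and suppose for a contradiction that
\begin{equation}\label{H}
\text{every $D$-degenerate subset of $E$ has fewer than $\eta|E|$ elements.}
\end{equation}
Then $D<|E|\le2\lambda\rho$, so $\rho>8d\ell/\eta$.

\subsection{Blocks and rates}

The \emph{basic blocks} are the one-element subsets of $E$ and the triangles
of the given partition. If $G$ is a basic block, then the non-zero vectors of
$\spn{G}$ are exactly the members of $G$. Given a \emph{rate} $p_G\ge0$ for
each basic block, the \emph{load} of a subspace $W$ is
\[
\Lambda(W)=\sum_G p_G\dim(\spn{G}\cap W).
\]

\begin{clm}\label{rates}
We can give each triangle the rate $1/(4\lambda)$, and each singleton a rate of
at most $20/\lambda$, so that $\Lambda(W)\le(1-\eps)\dim W$ for every subspace
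$W$, and so that some subspace $W^*$ satisfies
\[
\sum_G p_G|G\cap W^*|\ge(1-\eps)\dim W^*+\rho/16.
\]
\end{clm}

\begin{proof}
The triangles contribute at most $|E\cap W|/(4\lambda)\le\frac12\dim W$ to the
load of $W$. Choose the singleton rates in $[0,20/\lambda]$ to have maximum
sum, subject to the required bound on loads. Call $W$ \emph{tight} if
$\Lambda(W)=(1-\eps)\dim W$. Since $\Lambda$ is supermodular, a sum of tight
subspaces is tight. Let $W^*$ be the largest tight subspace. Every singleton
outside $W^*$ has rate $20/\lambda$, and $\Lambda(V)\le\rho$, so there are at
most $\lambda\rho/20$ such singletons. Hence at least $\lambda\rho/4$ of the
triangles lie in $W^*$. We always have
$|G\cap W^*|\ge\dim(\spn{G}\cap W^*)$, and for these triangles the difference
is one. The claim follows.
\end{proof}

We fix these rates. For a set $Y$ of basic blocks, let $\spn{Y}$ be the span of
their union, and put
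\[
\nu(Y)=\sum_{G\in Y}r(G)-\dim\spn{Y}.
\]
Adding a basic block $G$ to $Y$ increases $\nu$ by at most
$\dim(\spn{G}\cap\spn{Y})\le|G\cap\spn{Y}|$.

\subsection{Random spans}

In this subsection we also allow any finite family of \emph{extra blocks}.
These are subsets of $E$ with rank at most $2\ell$, each having a rate
$p_G\le1/4$. Define $\xi$ by $\xi\rho=\sum p_Gr(G)$, where the sum is over the
extra blocks.

Give each block $G$ an independent uniform variable $u_G\in[0,1]$, and say that
$G$ \emph{arrives} at time $u_G/p_G$. For $0\le\tau\le2$, let $Y_\tau$ be the
set of blocks that have arrived by time $\tau$. Thus $G\in Y_\tau$ with
probability $\tau p_G\le1/2$. A block that is still absent at time $\tau$
arrives with intensity $p_G/(1-\tau p_G)$, which lies between $p_G$ and $2p_G$.

\begin{clm}\label{variance}
Let $W$ be a subspace spanned by elements of $E$, and put
$f_x(\tau)=\Prb(x\in W+\spn{Y_\tau})$. Then
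\[
\int_0^2\sum_{x\in E}f_x(\tau)(1-f_x(\tau))\,d\tau\le6\sqrt\eta\,|E|.
\]
\end{clm}

\begin{proof}
Call $W+\spn{Y_\tau}$ the current span. A block is \emph{pivotal} for $x$ if
$x$ is outside the current span, but would enter it if the block were added.
Let $h_x=h_x(\tau)$ be the total rate of the pivotal blocks. By
Lemma~\ref{tal}, $f_x(1-f_x)\le\sqrt2\,\Ex\sqrt{h_x}$. The element $x$ enters
the span at most once, and does so with intensity at least $h_x$. Hence
$\int_0^2\Ex h_x\,d\tau\le1$.

Let $X$ be the set of elements $x$ that enter the span by time $2$, and satisfy
$h_x\le1/\eta$ just before they enter. We show that $X$ is $D$-degenerate. The
elements that enter when one block arrives lie in at most $2d\ell$ parallel
classes modulo the preceding span. Suppose that such a class has $j$ elements.
A triangle contains at most two of them, so at least $j/2$ triangles are
pivotal for each member $x$ of the class. Thus $h_x\ge j/(8\lambda)$. It
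follows that a class meeting $X$ has at most $8\lambda/\eta$ elements. So at
most $D$ members of $X$ enter at each arrival, as required. By~\eqref{H},
\[
\int_0^2\sum_x\Ex\bigl[h_x\mathbf 1_{h_x\le1/\eta}\bigr]\,d\tau
\le\Ex|X|\le\eta|E|.
\]
Every $h\ge0$ satisfies
$\sqrt h\le\sqrt\eta\,(1+h)+\eta^{-1/2}h\mathbf 1_{h\le1/\eta}$. Therefore the
integral in the claim is at most $4\sqrt{2\eta}\,|E|$.
\end{proof}

Put $\tau_1=1+\eps/4$.

\begin{clm}\label{few}
We have $\Ex|E\cap\spn{Y_{\tau_1}}|=O(\xi+\sqrt\eta)|E|$. If there are no extra
blocks, then $\Ex\,\nu(Y_1)=O(\sqrt\eta)\rho$.
\end{clm}

\begin{proof}
Put $\tau_2=1+\eps/2$. Start with $W=0$. While some element $x\notin W$ lies in
$W+\spn{Y_{\tau_2}}$ with probability greater than $1-\eps/4$, add $x$ to $W$.
Adding $x$ increases $\dim(W\cap\spn{Y_{\tau_2}})$ exactly when
$x\in W+\spn{Y_{\tau_2}}$. So the final $W$ satisfies
\begin{equation}\label{lower}
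\Ex\dim(W\cap\spn{Y_{\tau_2}})\ge(1-\eps/4)\dim W.
\end{equation}
For this $W$ we have $1-f_x(\tau)\ge\eps/4$ whenever $x\notin W$ and
$\tau\le\tau_2$. Claim~\ref{variance} now gives
\begin{equation}\label{outside}
\int_0^{\tau_2}\sum_{x\notin W}f_x(\tau)\,d\tau=O(\sqrt\eta)|E|.
\end{equation}

When a block $G$ joins the current set $Y$, the dimension of $W\cap\spn{Y}$
increases by at most $\dim(\spn{G}\cap(W+\spn{Y}))$. For an extra block this is
at most $r(G)$. For a basic block it is at most $\dim(\spn{G}\cap W)$ plus the
number of elements of $G-W$ that lie in $W+\spn{Y}$. The two basic blocks
containing a given element have total rate at most $21/\lambda$. Hence
\begin{align*}
\Ex\dim(W\cap\spn{Y_{\tau_2}})
&\le\tau_2\Lambda(W)+\tau_2\xi\rho
 +\frac{42}{\lambda}\int_0^{\tau_2}\sum_{x\notin W}f_x(\tau)\,d\tau\\
&\le(1-\eps/2)\dim W+O(\xi+\sqrt\eta)\rho.
\end{align*}
Comparison with~\eqref{lower} shows that $\dim W=O(\xi+\sqrt\eta)\rho$. As $E$
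is $2\lambda$-sparse, it follows that $|E\cap W|=O(\xi+\sqrt\eta)|E|$. Since
each $f_x$ is non-decreasing, \eqref{outside} gives
$\sum_{x\notin W}f_x(\tau_1)=O(\sqrt\eta)|E|$. This proves the first statement.

If there are no extra blocks, then summing the increments of $\nu$ gives
$\Ex\,\nu(Y_1)\le(42/\lambda)\,\Ex|E\cap\spn{Y_1}|$. The second statement
follows.
\end{proof}

\subsection{The sample}

A \emph{slot} is a pair $(G,x)$, where $G$ is a basic block and $x\in G$. We
regard it as a copy of the vector $x$. If $A$ is a set of slots, then $\hat A$
is the set of their blocks. We form a random set $S$ of slots as follows.
Independently, each basic block $G$ contributes at most one of its slots, and
each slot of $G$ is contributed with probability $(1-\eps)p_G$.

We have $\Ex|S|\le\frac32\Lambda(V)\le\frac32\rho$. By Claim~\ref{rates}, the
expected number of members of $S$ in $W^*$ is at least $\dim W^*+\rho/20$. Call
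$S$ \emph{typical} if $|S|\le2\rho$ and $S$ has nullity at least $\rho/25$.
Chebyshev's inequality shows that $S$ is typical with probability
$1-O(1/\rho)$. If $S$ is typical, then repeated use of Lemma~\ref{short} yields
disjoint circuits $Z_1,\dots,Z_m$ in $S$, each of size at most $\ell$, with
total size at least $\rho/50$. We choose these by a fixed rule, and take $m=0$
if $S$ is not typical.

We need to know that a set defined in terms of $S$ cannot meet too many blocks
of $S$, unless it is a large subset of $E$.

\begin{clm}\label{transfer}
Fix subspaces $U$ and $U'$, and real numbers $\mu\ge1$ and $0<z\le1$. Let $A$
and $A'$ be random subsets of $S$, which may depend on $S$ in any way. Let $Q$
be the set of elements of $E$ that lie in $U+\spn{\hat A}$ but not in
$U'+\spn{\hat A'}$. Let $N$ be the number of members of $S-(A\cup A')$ whose
blocks meet $Q$. Then
\[
\mu\,\Ex N\le\frac{21e^\mu}{\lambda}\,\Ex|Q|
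+\log(1/z)\,\Ex(|A|+|A'|)+6z\rho.
\]
\end{clm}

\begin{proof}
First let $A$ and $A'$ be fixed sets of slots, and condition on
$A\cup A'\subseteq S$. Then $Q$ is fixed, and $N$ is a sum of independent
indicator variables with mean at most $21|Q|/\lambda$. So the conditional
expectation of $\exp(\mu N-21e^\mu|Q|/\lambda)$ is at most one. Summing over
all pairs gives
\[
\Ex\sum_{A,A'\subseteq S}z^{|A|+|A'|}\exp\bigl(\mu N-21e^\mu|Q|/\lambda\bigr)
\le\Ex(1+3z)^{|S|}\le e^{6z\rho}.
\]
Now retain only the term belonging to the given random pair, and apply Jensen's
inequality.
\end{proof}

\subsection{Counting dependencies}

Put $s=\kappa\rho/100$. Let $Y$ be a random set containing each basic block $G$
independently with probability $p_G$. A set $Z$ of slots from distinct blocks
is \emph{good} if its vectors sum to zero, $|Z|\ge s$, and
\[
\Prb\bigl(\nu(Y\cup\hat Z)\le\eps s\bigr)\ge1/2.
\]

\begin{clm}\label{good}
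With probability at least $1/2$, the sample $S$ contains a good set.
\end{clm}

\begin{proof}
Give each member of each circuit $Z_j$ an independent uniform label in $[0,1]$.
A member is \emph{late} if its label exceeds $1-\delta$, and is \emph{early}
otherwise. For each $j$, form an extra block of rate $\kappa$ by taking the
union of the blocks of the early members of $Z_j$. Each extra block has rank at
most $2\ell$, and $\xi\le4\kappa$.

Run two independent copies of the arrival process with these extra blocks, and
independently choose $\tau$ uniformly from $[1,\tau_1]$. In the first copy, let
$U$ be the span of the basic blocks that have arrived by time $\tau$. Let $A$
consist of the early members of those circuits whose extra blocks have arrived
by time $\tau$, and put $\Phi=U+\spn{\hat A}$. Define $U'$, $A'$, and $\Phi'$
in the same way from the second copy. Note that $(U,U')$ is independent of $S$,
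and that $\Ex|A|=\Ex|A'|\le4\kappa\rho$.

Condition on $S$ and the labels, and apply Claim~\ref{variance} with $W=0$, and
also Claim~\ref{few}. Averaging, and taking $\eta\le\kappa^2$, we obtain
\[
\Ex|E\cap(\Phi-\Phi')|=O(\sqrt\eta)|E|
\quad\text{and}\quad
\Ex|E\cap\Phi'|=O(\kappa)|E|.
\]
Let $N_1$ and $N_2$ be the numbers of late members whose blocks meet
$\Phi-\Phi'$ and $\Phi'$ respectively. No late member is in $A\cup A'$. We
condition on $(U,U')$ and apply Claim~\ref{transfer} twice. Taking $z=1$ and
$\mu=\frac12\log(1/\eta)$ gives
\begin{equation}\label{N1}
\Ex N_1=O\bigl(\rho/\log(1/\eta)\bigr).
\end{equation}
Using $(U',0,A',\varnothing)$ in place of $(U,U',A,A')$, with $z=\kappa$ and
$\mu=1$, gives
\begin{equation}\label{N2}
\Ex N_2=O\bigl(\kappa\log(1/\kappa)\bigr)\rho.
\end{equation}

We may take $Y$ to be the set of basic blocks that have arrived by time $1$ in
the first copy. Let $Z$ be the union of the circuits whose extra blocks have
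arrived by time $1$ in that copy. Then $Y$ is independent of $(S,Z)$, and the
vectors of $Z$ sum to zero.

Say that $y\in Z$ is \emph{hit} if its block meets the span of $Y$ together
with the blocks of the early members of $Z-\{y\}$. Add the blocks of $\hat Z$
to $Y$ one at a time, in increasing order of labels. Each addition increases
$\nu$ by at most two, and an early member increases $\nu$ only if it is hit.
The expected number of late members of $Z$ is at most $2\delta\kappa\rho$.

Whether $y$ is hit does not depend on the label of $y$. So the expected number
of hit members is $1/\delta$ times the expected number of late hit members. The
block of a hit member meets $\Phi$, so each late hit member is counted by $N_1$
or by $N_2$. Each circuit is included in $Z$ with probability $\kappa$,
independently of the labels and of $\Phi'$. Hence the expected number of
members of $Z$ counted by $N_2$ is $\kappa\,\Ex N_2$. Using
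Claim~\ref{few}, \eqref{N1}, and~\eqref{N2}, we conclude that
\begin{align*}
\Ex\,\nu(Y\cup\hat Z)
&\le\Ex\,\nu(Y)+4\delta\kappa\rho
 +\frac2\delta\bigl(\Ex N_1+\kappa\,\Ex N_2\bigr)\\
&=O\Bigl(\delta+\frac{\kappa\log(1/\kappa)}{\delta}
 +\frac{\sqrt\eta}{\kappa}+\frac{1}{\delta\kappa\log(1/\eta)}\Bigr)s.
\end{align*}
We choose $\delta$, then $\kappa$, and then $\eta$, so that this is at most
$\eps s/100$. By Markov's inequality, $\nu(Y\cup\hat Z)>\eps s$ with
probability at most $1/100$. Since $Y$ is independent of $Z$, the set $Z$ fails
the last condition for being good with probability at most $1/50$.

Finally, given a typical $S$, the mean of $|Z|$ is at least $2s$, and its
variance is at most $\ell$ times its mean. So $|Z|<s$ with probability
$O(\ell/s)+O(1/\rho)=O(\eta/\kappa)$. Thus $Z$ is good with probability at
least $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{key}}]
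Consider the sets of slots that come from distinct blocks of $Y$ and have
vectors summing to zero. Distinct such sets give distinct vectors in the kernel
of the addition map $\bigoplus_{G\in Y}\spn{G}\to V$. This kernel has dimension
$\nu(Y)$. Therefore
\[
\sum_{Z\text{ good}}
\Prb\bigl(\hat Z\subseteq Y\text{ and }\nu(Y)\le\eps s\bigr)\le2^{\eps s}.
\]
Conditioning on $\hat Z\subseteq Y$ has the same effect as replacing $Y$ with
$Y\cup\hat Z$. So the term for $Z$ is at least $\frac12\prod_{G\in\hat Z}p_G$.
On the other hand,
$\Prb(Z\subseteq S)=(1-\eps)^{|Z|}\prod_{G\in\hat Z}p_G$. It follows that $S$
contains a good set with probability at most
\[
2\cdot2^{\eps s}(1-\eps)^s\le2(2/e)^{\eps s}.
\]
Since $s>\kappa/\eta$, this is less than $1/2$ when $\eta$ is small enough. We
have contradicted Claim~\ref{good}.
\end{proof}

\section{Proof of the main result}\label{proof}

\subsection{A large degenerate set}

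\begin{thm}\label{fraction}
There are absolute constants $0<\alpha<1$ and $C_0$ such that, for
$\Delta\ge1$, every $\Delta$-sparse configuration $E$ has a
$C_0d^4\Delta$-degenerate subset with at least $\alpha|E|$ elements.
\end{thm}

\begin{proof}
Apply Lemma~\ref{densify}. If outcome (i) holds we are done. Otherwise $E'$,
taken modulo $F$, satisfies the hypotheses of Lemma~\ref{key} with
$\lambda=100d\Delta$. A set that is degenerate modulo $F$ is degenerate in $E$,
and $16d\ell\lambda/\eta=O(d^4\Delta)$.
\end{proof}

\subsection{Absorbing the remainder}

\begin{thm}\label{cover}
Every simple configuration $E$ is the union of $O(\log d)$ sets, each of which
is $O(d^5)$-degenerate. Consequently its critical exponent is $O(\log^2d)$.
\end{thm}

\begin{proof}
Put $D=2C_0d^5$. Choose a positive integer $T=O(\log d)$ such that
$32dTD(1-\alpha)^T\le1$, and put $\theta=1/(4TD)$. Applying
Theorem~\ref{fraction} $T$ times gives the following statement.
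\begin{enumerate}[$(\ast)$]
\item A $2d$-sparse configuration of rank $k$ can be partitioned into $T$
$D$-degenerate sets and a \emph{remainder} of at most $\theta k/4$ elements.
\end{enumerate}

Let $V=\spn{E}$, and put $g(W)=|E\cap W|-2d\dim W$ for each subspace $W$. This
function is supermodular. So for $R\subseteq E$ there is a unique smallest
subspace that maximizes $g$ among the subspaces containing $R$. Denote it by
$\overline R$. It is spanned by elements of $E$, and it has these properties.
\begin{enumerate}[(a)]
\item $\dim\overline R\le2|R|$.
\item The elements outside $\overline R$ are $2d$-sparse modulo $\overline R$.
\item If $R\subseteq\overline{R'}$, then $\overline R\subseteq\overline{R'}$.
\end{enumerate}
Indeed, (a) holds because $-2d|R|\le g(\overline R)\le-d\dim\overline R$, and
(b) is immediate from maximality. For (c), we have
$g(\overline R+\overline{R'})\le g(\overline{R'})$. Supermodularity then gives
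$g(\overline R\cap\overline{R'})\ge g(\overline R)$, and (c) follows from the
minimality of $\overline R$.

We maintain sets $R_1,R_2,\ldots\subseteq E$, all initially empty, and put
$U_0=V$ and $U_i=\overline{R_i}$ for $i\ge1$. For each $i\ge0$ we also maintain
a partition of $E\cap U_i$ into $D$-degenerate sets $X_{i,1},\dots,X_{i,T}$ and
a remainder $S_i$, where $|S_i|\le\frac\theta4\dim U_i$. Each $X_{i,k}$ is
equipped with a chain that has one-dimensional steps and ends at $U_i$. The
initial partition for $i=0$ is supplied by $(\ast)$. Let $B_i$ be the set of
elements of $X_{i,1},\dots,X_{i,T}$ that are broken by $U_{i+2}$. By
Proposition~\ref{basic}(iii), $|B_i|\le TD\dim U_{i+2}$.

Whenever $S_i\cup B_i\nsubseteq R_{i+1}$ for some $i$, we add $S_i\cup B_i$ to
$R_{i+1}$. By (c), this can only enlarge $U_{i+1}$. By (b), the new elements of
$U_{i+1}$ are $2d$-sparse modulo the old $U_{i+1}$, so we may apply $(\ast)$ to
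them. We add the resulting sets to $X_{i+1,1},\dots,X_{i+1,T}$ and $S_{i+1}$,
and append the new chains to the old ones. This preserves the required
properties of the partition.

The sets $S_i$ and $B_i$ never lose elements. Therefore
$R_{i+1}\subseteq S_i\cup B_i\subseteq U_i$ at all times, and
$U_{i+1}\subseteq U_i$ by (c). Moreover, the inequalities
$\dim U_i\le\theta^i\dim V$ are preserved, because after an update (a) gives
\[
\dim U_{i+1}\le2\Bigl(\frac\theta4\,\theta^i+TD\,\theta^{i+2}\Bigr)\dim V
=\theta^{i+1}\dim V.
\]
So only finitely many of the sets $R_i$ can become non-empty, and the process
stops.

At the end, $S_i\cup B_i\subseteq U_{i+1}$ for every $i$. Each element of $E$
lies in $U_i-U_{i+1}$ for some $i$, and hence lies in one of the sets
$X'_{i,k}=X_{i,k}-U_{i+1}$. This set is contained in $U_i$ and has no element
broken by $U_{i+2}$. So it is $D$-degenerate modulo $U_{i+2}$. By
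Proposition~\ref{basic}(ii), both
\[
\bigcup_{i\text{ even}}X'_{i,k}
\quad\text{and}\quad
\bigcup_{i\text{ odd}}X'_{i,k}
\]
are $D$-degenerate for each $k$. These $2T$ sets cover $E$. The critical
exponent of a union is at most the sum of the critical exponents, so the last
assertion follows from Proposition~\ref{basic}(i).
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{main}} and~{\rm\ref{structure}}]
Let $\mathcal M$ be the class of binary matroids with no $M(K_t)$-minor. By
Lemma~\ref{density} we may take $d=10\cdot20^t$, so that $\log d=O(t)$.
Theorem~\ref{structure}(i) is Theorem~\ref{fraction} with $\Delta=d$, and
Theorem~\ref{structure}(ii) follows from Theorem~\ref{cover}. A loopless
matroid has the same critical exponent as its simplification, so
Theorem~\ref{cover} also gives Theorem~\ref{main}.
\end{proof}

\section{Matroids of moderate rank}\label{last}

When the rank is not too large, Theorem~\ref{fraction} can be amplified to give
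a small cocircuit in the whole matroid.

\begin{lem}\label{distance}
Let $k\ge2$. If $E$ is a loopless configuration in which every cocircuit has at
least $|E|/k$ elements, then $r(E)\le d^{O(\log k)}$.
\end{lem}

\begin{proof}
Put $K=16C_0d^4/\alpha$. We first show that a loopless configuration with $n$
elements and rank $r\ge K$ has a flat with at least $\alpha n/4$ elements and
corank at least $r/K$. Put $\Delta=2n/r$, and choose a subspace $W$ maximizing
the number of elements in $W$ minus $\Delta\dim W$. Then $\dim W\le r/2$, so we
may assume that $W$ contains at most $n/2$ elements. The other elements are
$\Delta$-sparse modulo $W$. By Theorem~\ref{fraction}, at least $\alpha n/2$ of
them form a $D$-degenerate set modulo $W$, where $D=C_0d^4\Delta$. Take a chain
for this set with one-dimensional steps, and discard its last
$\lfloor\alpha n/(4D)\rfloor\ge r/K$ steps. The largest remaining subspace
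gives the required flat.

Contract this flat and repeat. If $r(E)\ge K^i$, we obtain a contraction of
positive rank with at most $(1-\alpha/4)^i|E|$ elements. It contains a
cocircuit of $E$, so $i=O(\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{moderate}}]
Again take $d=10\cdot20^t$. Consider a loopless configuration with at most $n$
elements, where $n\ge2$, in which every cocircuit has at least $g$ elements.
Let $\mathcal C$ be the family of its cocircuits with fewer than $2g$ elements.
Suppose that $\mathcal C$ shatters a set of $2^k$ elements, where $k\ge2$. Then
we can choose $k$ members of $\mathcal C$ so that these elements have pairwise
distinct patterns of membership. Contract the complement of the union of the
chosen cocircuits. The result is loopless, has at most $2kg$ elements, and has
no cocircuit smaller than $g$. It contains at least $2^k-1$ distinct vectors,
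since the chosen sets are still cocircuits. Lemma~\ref{distance} gives
$2^k\le d^{O(\log k)}$, so $k=O(t\log t)$.

By Sauer's lemma~\cite{Sau}, a family of subsets of an $n$-set that shatters no
$v$-set has at most $n^v$ members. Thus $|\mathcal C|\le n^v$, where
$v=2^{O(t\log t)}$. If $g\le n$, then random choice shows that some set of at
most $3v(n/g)\log n$ elements meets every member of $\mathcal C$. After we
contract this set and delete loops, every cocircuit has at least $2g$ elements.

Now let $N$ be a simple member of the class with $n\ge2$ elements, and let $g$
be the size of its smallest cocircuit. Apply the previous step with
$g,2g,4g,\ldots$ until the bound exceeds $n$. No cocircuit then remains, so the
contracted elements span $N$. Hence $r(N)\le6v(n/g)\log n$. Since
$n\le d\,r(N)$, it follows that $g\le6vd\log(d\,r(N))$.

Therefore every simple rank-$r$ member of the class is
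$6vd\log(dr)$-degenerate, and Proposition~\ref{basic}(i) completes the proof.
\end{proof}

\end{document}
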